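\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Extension problem for integrated semigroups]{Extension problem for integrated semigroups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gal\'e, Miana and Stinga that describes fractional powers of generators of tempered integrated semigroups by an extension problem. One change of variable in a scalar Laplace integral yields an operator identity from which all the boundary limits follow. Two assertions of the original statement need an additional hypothesis, and we find the exact one in each case.
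\end{abstract}

\maketitle

\section{Introduction and main result}

The operator $(-\Delta)^\sigma$, $0<\sigma<1$, is nonlocal, but L. Caffarelli and L. Silvestre \cite{CS} showed how to compute it from a local equation. If $u$ is the bounded solution of
$$
u_{yy}+\tfrac{1-2\sigma}{y}\,u_y=-\Delta u\quad(y>0),\qquad u(0)=f,
$$
then $y^{1-2\sigma}u_y$ tends to a negative multiple of $(-\Delta)^\sigma f$ as $y\to0^+$. P. R. Stinga and J. L. Torrea \cite{ST} expressed $u$ through the heat semigroup, and could thus replace $-\Delta$ by a nonnegative selfadjoint operator. J. E. Gal\'e, P. J. Miana and Stinga \cite{GMS} carried the result over to generators of tempered integrated semigroups on Banach spaces, a class that contains $i\Delta$ and $\partial_x^3$ on $L^p$, $1<p<\infty$.

Other treatments have appeared since. W. Arendt, A. F. M. ter Elst and M. Warma \cite{AEW} used sesquilinear forms in Hilbert spaces. J. Meichsner and C. Seifert computed the Neumann limit directly for bounded $C_0$-semigroups in \cite{MS1}. In \cite{MS2} they dealt with densely defined sectorial operators, uniqueness included, by applying the holomorphic functional calculus to modified Bessel functions. A. Biswas and Stinga \cite{BS} studied powers of higher order of invertible generators of bounded $C_0$-semigroups. Our purpose is to prove the theorem of \cite{GMS}, with its integral formulas and for every order of integration, directly from the definitions.

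We recall these definitions first. Let $X$ be a complex Banach space and let $\al\ge0$. A closed, densely defined operator $A$ on $X$ \emph{generates a tempered $\al$-times integrated semigroup} $(T_\al(t))_{t\ge0}\subseteq\Bc(X)$ if this family is strongly continuous, $\|T_\al(t)\|\le Ct^\al$, and the resolvent $R(\lambda)=(\lambda-A)^{-1}$ exists for $\Re\lambda>0$ and satisfies
\begin{equation}\label{resolv}
R(\lambda)f=\lambda^\al\int_0^\infty e^{-\lambda t}T_\al(t)f\,dt,\qquad f\in X.
\end{equation}
Then $\|\lambda R(\lambda)\|\le C$ for $\lambda>0$, and for $0<\sigma<1$ one defines, after \cite{Bal},
\begin{equation}\label{power}
(-A)^\sigma f=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\lambda^{\sigma-1}R(\lambda)(-Af)\,d\lambda,\qquad f\in\Dc(A).
\end{equation}
We write $W^\al$ for the Weyl derivative in the variable $t$ (see Section \ref{sec:kernels}) and put $S_\theta=\{z\ne0:|\arg z|<\theta\}$. A \emph{proper subsector} of $S_\theta$ is a sector $S_\eta$ with $\eta<\theta$. Limits as $z\to0$ are taken within an arbitrary proper subsector of $S_{\pi/4}$.

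\begin{theorem}\label{main}
Let $A$ generate a tempered $\al$-times integrated semigroup $(T_\al(t))_{t\ge0}$, $\al\ge0$, and let $0<\sigma<1$. For $f\in X$ and $z\in S_{\pi/4}$ set
\begin{equation}\label{solution}
u(z)=U_\sigma(z)f=\frac{z^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty W^\al\Big(\frac{e^{-z^2/(4t)}}{t^{1+\sigma}}\Big)T_\al(t)f\,dt.
\end{equation}
Then $U_\sigma:S_{\pi/4}\to\Bc(X)$ is holomorphic, and bounded on each proper subsector. The function $u$ takes values in $\Dc(A)$ and solves
\begin{equation}\label{problem}
u''(z)+\tfrac{1-2\sigma}{z}\,u'(z)=-Au(z),\qquad \lim_{z\to0}u(z)=f.
\end{equation}
For $f\in\Dc(A)$ the following also hold.
\begin{itemize}
\item[(a)] With $c_\sigma=4^{-\sigma}\Gamma(-\sigma)/\Gamma(\sigma)<0$,
\begin{equation}\label{limits}
\lim_{z\to0}\frac{u(z)-f}{z^{2\sigma}}=c_\sigma(-A)^\sigma f=\frac1{2\sigma}\lim_{z\to0}z^{1-2\sigma}u'(z).
\end{equation}
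\item[(b)] For $z\in S_{\pi/4}$,
\begin{equation}\label{key}
u(z)=f+\frac1{\Gamma(\sigma)}\int_0^\infty W^\al\Big(\frac{e^{-z^2/(4t)}-1}{t^{1-\sigma}}\Big)T_\al(t)(-A)^\sigma f\,dt.
\end{equation}
If $\al<\sigma$, this integral converges on $\overline{S_{\pi/4}}$ and extends $u$ continuously to that set.
\item[(c)] The formula
\begin{equation}\label{abel}
u(z)=\lim_{\eps\to0^+}\frac1{\Gamma(\sigma)}\int_0^\infty W^\al\Big(\frac{e^{-z^2/(4t)}e^{-\eps t}}{t^{1-\sigma}}\Big)T_\al(t)(-A)^\sigma f\,dt,\qquad z\in S_{\pi/4},
\end{equation}
holds if and only if $f\in\overline{\ran A}$. In that case the convergence is uniform on compact subsets of $S_{\pi/4}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:changes}
This is \cite[Theorem 1.1]{GMS} with two corrections, both of them necessary.

(i) Formula \eqref{abel} is stated there for all $f\in\Dc(A)$. However, if $A=0$ then $u\equiv f$, while the right-hand side of \eqref{abel} vanishes. The slip lies in the relation $(\eps-A)^{-\sigma}(-A)^\sigma f\to f$, which fails on $\ker A$.

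(ii) Formula \eqref{key} is stated there on the closed sector for all $\al$. If $\al\ge\sigma$ and $(-A)^\sigma f\ne0$, its integrand is not integrable at any boundary point $z\ne0$. For large $\al$ the function $u$ may even be unbounded near such a point. Both facts are proved in the appendix.
\end{remark}

In \cite{GMS} each of the three limits in \eqref{problem} and \eqref{limits} has its own asymptotic analysis. These rest on expansions of the higher derivatives of the kernels and on a representation of $(-A)^\sigma$ in terms of $T_\al$. Formula \eqref{key} is reached by an approximation involving the negative powers $(\eps-A)^{-\sigma}$.

None of these steps is needed here. We obtain \eqref{key} first, from a scalar identity and a transfer principle (Theorem \ref{transfer}). By scaling, \eqref{key} gives $U_\sigma(z)f\to f$. Its derivative is
\begin{equation}\label{conjugate}
z^{1-2\sigma}u'(z)=2\sigma c_\sigma\,U_{1-\sigma}(z)(-A)^\sigma f,
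\end{equation}
so the Neumann limit for $\sigma$ is just the Dirichlet limit for $1-\sigma$. The proof uses nothing about integrated semigroups or fractional powers beyond \eqref{resolv} and \eqref{power}, and it needs neither Bessel functions nor the sectorial calculus.

Several ingredients come from earlier work. The convolution algebra and the homomorphism $\pi_\al$ are taken from \cite{GMS}, where their properties are quoted from \cite{Miana}. We prove what we need by testing on exponentials, as in J. Kisy\'nski's algebraic approach to the Hille--Yosida theorem (see \cite{Cho}). Theorem \ref{transfer} is a product rule for this calculus, obtained by the usual regularization with $R(1)$ (see \cite{Haase}). The change of variable is the one behind the Poisson formula of \cite{ST}. The passage from $\sigma$ to $1-\sigma$ is the conjugate equation of \cite{CS}. It appears for Bessel functions in \cite[Section 3]{MS2}, and for the kernels in \cite[Section 3]{GMS}, where it is not used to compute the limits. For $\al=0$ and invertible $A$, formulas of type \eqref{key} serve in \cite{BS} to study the behaviour at $z=0$.

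Section \ref{sec:related} records two consequences of the theorem. Section \ref{sec:kernels} deals with the scalar kernels and Section \ref{sec:transfer} with the transfer principle. Theorem \ref{main} is proved in Section \ref{sec:proof}. Vector integrals are Bochner integrals, and $C$ stands for constants whose value is unimportant.

\section{Consequences and related results}\label{sec:related}

\subsection{Bounded semigroups and the wave equation}
For a bounded $C_0$-semigroup we have $\al=0<\sigma$, so \eqref{key} holds on the closed sector. The wave equation formulas of \cite[Theorem 1.2]{GMS} are derived there from \eqref{solution} and \eqref{key} with $\al=0$ and $z>0$. They are therefore not affected by Remark \ref{rem:changes}.

\subsection{The domain of the fractional power}
The operator \eqref{power} is closable \cite{Bal}. Let $\Dc_\sigma$ be the domain of its closure. Our argument also gives the description of $\Dc_\sigma$ as the domain of the Dirichlet-to-Neumann map, which is due to \cite{MS2}.

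\begin{corollary}
Parts {\rm(a)--(c)} of Theorem \ref{main} hold for all $f\in\Dc_\sigma$. Conversely, if $f\in X$ and one of the limits in \eqref{limits} exists, then $f\in\Dc_\sigma$.
\end{corollary}

\begin{proof}
In Section \ref{sec:proof} the hypothesis $f\in\Dc(A)$ enters only through Theorem \ref{transfer}(ii), which passes to the closure by continuity. Conversely, suppose that one of the outer members of \eqref{limits} exists, and call it $c_\sigma g$. Since $R(\lambda)$ commutes with $U_\sigma(z)$, part (a) gives $(-A)^\sigma\lambda R(\lambda)f=\lambda R(\lambda)g$. Now let $\lambda\to\infty$, so that $\lambda R(\lambda)\to I$ strongly.
\end{proof}

\section{Kernels in a convolution algebra}\label{sec:kernels}

Put $n=[\al]+1$ and $\delta\varphi=(t\varphi)'$. Let $\Tc$ be the Banach space of all $\varphi\in L^1(0,\infty)$ such that
$$
\|\varphi\|_\Tc=\sum_{j=0}^n\|\delta^j\varphi\|_1<\infty,
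$$
with weak derivatives on $(0,\infty)$. An equivalent norm is $\sum_{j\le n}\|t^j\varphi^{(j)}\|_1$. The value $\varphi(t)$ at $t>0$ and the Laplace transform $\Lc\varphi(p)$ at $p>0$ are continuous functionals on $\Tc$. The Weyl integral of order $\beta>0$ and the Weyl derivative are
$$
W^{-\beta}\varphi(t)=\frac1{\Gamma(\beta)}\int_t^\infty(r-t)^{\beta-1}\varphi(r)\,dr,\qquad W^\al\varphi=(-1)^nW^{-(n-\al)}\varphi^{(n)}.
$$
By Tonelli's theorem,
\begin{equation}\label{hardy}
\|t^\gamma W^{-\beta}\varphi\|_1\le\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\beta+1)}\,\|t^{\gamma+\beta}\varphi\|_1,\qquad\gamma\ge0.
\end{equation}
If $\varphi\in\Tc$ and $j<n$, then $\varphi^{(j)}=-W^{-1}\varphi^{(j+1)}$, because both derivatives are integrable near infinity. Hence $W^{-\al}W^\al\varphi=\varphi$, so our $W^\al$ agrees with that of \cite{GMS}. It also follows from \eqref{hardy} that $\|t^n\varphi^{(n)}\|_1$ alone is an equivalent norm on $\Tc$.

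Let $e_\lambda(t)=e^{-\lambda t}$, $\lambda>0$. The map $\lambda\mapsto e_\lambda$ is continuous into $\Tc$, and
$$
\|e_\lambda\|_\Tc=\lambda^{-1}\|e_1\|_\Tc,\qquad W^\al e_\lambda=\lambda^\al e_\lambda.
$$
Convolution is given by $\varphi*\psi(t)=\int_0^t\varphi(t-r)\psi(r)\,dr$.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[(i)] The functions $e_\lambda$ span a dense subspace of $\Tc$.
\item[(ii)] $\|\varphi*\psi\|_\Tc\le C\|\varphi\|_\Tc\|\psi\|_\Tc$ for all $\varphi,\psi\in\Tc$.
\item[(iii)] $e_\eps\varphi\to\varphi$ in $\Tc$ as $\eps\to0^+$, uniformly for $\varphi$ in compact subsets of $\Tc$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Hahn--Banach theorem and the injectivity of $\Lc$, the functions $t^ne_\lambda$ span a dense subspace of $L^1$. Now use the norm $\|t^n\varphi^{(n)}\|_1$.

(ii) By (i) we may assume that $\varphi$ and $\psi$ are linear combinations of exponentials. Differentiating $t(\varphi*\psi)=(t\varphi)*\psi+\varphi*(t\psi)$ gives $\delta(\varphi*\psi)=\delta\varphi*\psi+\varphi*\delta\psi$. Iterate this and apply Young's inequality.

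(iii) We have $\delta(m\varphi)=(tm')\varphi+m\,\delta\varphi$. For $m=e_\eps-1$, the functions $(t\partial_t)^jm$, $0\le j\le n$, are bounded uniformly in $\eps$ and tend to $0$ pointwise. So the operators $\varphi\mapsto m\varphi$ on $\Tc$ are uniformly bounded and tend to $0$ strongly, hence uniformly on compact sets.
\end{proof}

The kernels of \eqref{solution} and \eqref{key} are
$$
b^{\sigma,z}(t)=\frac{z^{2\sigma}}{4^\sigma\Gamma(\sigma)}\,\frac{e^{-z^2/(4t)}}{t^{1+\sigma}},\qquad
k^{\sigma,z}(t)=\frac1{\Gamma(\sigma)}\,\frac{e^{-z^2/(4t)}-1}{t^{1-\sigma}}.
$$
Differentiation, together with $\sigma\Gamma(-\sigma)=-\Gamma(1-\sigma)$, gives
\begin{gather}
\Big(\partial_z^2+\frac{1-2\sigma}{z}\,\partial_z\Big)b^{\sigma,z}=\Big(\frac{z^2}{4t^2}-\frac{1+\sigma}{t}\Big)b^{\sigma,z}=\partial_tb^{\sigma,z},\label{pde}\\
z^{1-2\sigma}\partial_zk^{\sigma,z}=-\frac{z^{2-2\sigma}}{2\Gamma(\sigma)}\,\frac{e^{-z^2/(4t)}}{t^{2-\sigma}}=2\sigma c_\sigma\,b^{1-\sigma,z}.\label{dk}
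\end{gather}

\begin{lemma}\label{kernels}
The maps $z\mapsto b^{\sigma,z}$ and $z\mapsto z^{-2\sigma}k^{\sigma,z}$ are holomorphic from $S_{\pi/4}$ into $\Tc$, and bounded on proper subsectors. Moreover,
\begin{equation}\label{scalar}
p^\sigma\Lc k^{\sigma,z}(p)=\Lc b^{\sigma,z}(p)-1,\qquad p>0.
\end{equation}
\end{lemma}

\begin{proof}
Up to constant factors, both maps have the form $t^{-1}F(z^2/(4t))$, with $F(x)=x^\sigma e^{-x}$ or $F(x)=x^{-\sigma}(e^{-x}-1)$. In both cases $F$ is holomorphic in $S_{\pi/2}$, and on each proper subsector
$$
|F(x)|\le C\min(|x|,|x|^{-1})^\gamma,\qquad\gamma=\min(\sigma,1-\sigma).
$$
Applying $\delta$ replaces $F$ by $-xF'(x)$, which has the same two properties by Cauchy's estimate. The integral of this majorant against $dt/t$ is finite and independent of $|z|$, which proves boundedness. Dominated convergence gives continuity, and Morera's theorem gives holomorphy.

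It is enough to prove \eqref{scalar} for $z>0$. With $s=z^2/4$, the substitution $t\mapsto s/(pt)$ yields
$$
\Lc b^{\sigma,z}(p)=\frac{s^\sigma}{\Gamma(\sigma)}\int_0^\infty e^{-pt-s/t}\,\frac{dt}{t^{1+\sigma}}
=\frac{p^\sigma}{\Gamma(\sigma)}\int_0^\infty e^{-pt-s/t}\,\frac{dt}{t^{1-\sigma}}
=p^\sigma\Lc k^{\sigma,z}(p)+1.
$$
\end{proof}

\section{Fractional powers and Laplace transforms}\label{sec:transfer}

For $\varphi\in\Tc$ and $f\in X$ put
$$
\pi_\al(\varphi)f=\int_0^\infty W^\al\varphi(t)\,T_\al(t)f\,dt.
$$
By \eqref{hardy} the map $\pi_\al:\Tc\to\Bc(X)$ is bounded, and \eqref{resolv} says that $\pi_\al(e_\lambda)=R(\lambda)$. Since $e_\lambda*e_\mu=(e_\mu-e_\lambda)/(\lambda-\mu)$, the resolvent identity gives $\pi_\al(e_\lambda*e_\mu)=R(\lambda)R(\mu)$ for $\lambda\ne\mu$, and by continuity also for $\lambda=\mu$. By Lemma \ref{algebra}(i) and (ii), it follows that
\begin{equation}\label{hom}
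\pi_\al(\varphi*\psi)=\pi_\al(\varphi)\pi_\al(\psi),\qquad\varphi,\psi\in\Tc.
\end{equation}
The next result allows us to substitute $-A$ for $p$ in identities such as \eqref{scalar}. Its proof uses Euler's integral
\begin{equation}\label{euler}
p^\sigma=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\lambda^{\sigma-1}\frac{p}{\lambda+p}\,d\lambda,\qquad p>0.
\end{equation}

\begin{theorem}\label{transfer}
Let $\varphi,\psi\in\Tc$, $a\in\C$ and $0<\sigma<1$.
\begin{itemize}
\item[(i)] If $p\,\Lc\varphi(p)=\Lc\psi(p)$ for all $p>0$, then $\pi_\al(\varphi)$ maps $X$ into $\Dc(A)$ and $-A\pi_\al(\varphi)=\pi_\al(\psi)$.
\item[(ii)] If $p^\sigma\Lc\varphi(p)=a+\Lc\psi(p)$ for all $p>0$, then
$$
\pi_\al(\varphi)(-A)^\sigma f=af+\pi_\al(\psi)f,\qquad f\in\Dc(A).
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Comparing Laplace transforms, we see that $\varphi=e_1*(\varphi+\psi)$. Hence $\pi_\al(\varphi)=R(1)\big(\pi_\al(\varphi)+\pi_\al(\psi)\big)$, which is the claim.

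(ii) For $\lambda>0$ let
$$
q_\lambda=e_\lambda-e_\lambda*e_1=e_1-\lambda e_\lambda*e_1,\qquad\text{so that}\quad\Lc q_\lambda(p)=\frac{p}{(\lambda+p)(1+p)}.
$$
The two expressions for $q_\lambda$ show that $\|q_\lambda\|_\Tc\le C\min(\lambda^{-1},1)$. Therefore
$$
q=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\lambda^{\sigma-1}q_\lambda\,d\lambda
$$
converges in $\Tc$. As $\pi_\al(q_\lambda)(f-Af)=R(\lambda)(-Af)$, formulas \eqref{power} and \eqref{euler} give
$$
\pi_\al(q)(f-Af)=(-A)^\sigma f,\qquad\Lc q(p)=\frac{p^\sigma}{1+p}.
$$
The hypothesis thus means that $\varphi*q=ae_1+\psi*e_1$. Apply $\pi_\al$, use \eqref{hom}, and evaluate at $f-Af$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The equation.} We have $U_\sigma(z)=\pi_\al(b^{\sigma,z})$, so $U_\sigma$ is holomorphic and bounded on proper subsectors by Lemma \ref{kernels}. By the same lemma, the left-hand side of \eqref{pde} lies in $\Tc$. Its Laplace transform is $p\,\Lc b^{\sigma,z}(p)$, because $b^{\sigma,z}(0^+)=0$. Theorem \ref{transfer}(i) now gives $u(z)\in\Dc(A)$ and the differential equation in \eqref{problem}.

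\smallskip
\emph{Formula \eqref{key} and the Dirichlet condition.} Let $f\in\Dc(A)$ and $g=(-A)^\sigma f$. By \eqref{scalar} and Theorem \ref{transfer}(ii),
\begin{equation}\label{key2}
u(z)-f=\pi_\al(k^{\sigma,z})g,\qquad z\in S_{\pi/4}.
\end{equation}
This is \eqref{key}. By Lemma \ref{kernels} it implies $\|u(z)-f\|\le C|z|^{2\sigma}\|g\|$ on proper subsectors. Since $U_\sigma$ is bounded there and $\Dc(A)$ is dense,
\begin{equation}\label{dirichlet}
\lim_{z\to0}U_\sigma(z)x=x\qquad\text{for all }x\in X\text{ and all }0<\sigma<1.
\end{equation}

\smallskip
\emph{The limits \eqref{limits}.} Differentiating \eqref{key2} and using \eqref{dk}, we obtain \eqref{conjugate}. Integration along the segment from $0$ to $z$ then gives the second of the identities
$$
\frac{z^{1-2\sigma}u'(z)}{2\sigma}=c_\sigma U_{1-\sigma}(z)g,\qquad
\frac{u(z)-f}{z^{2\sigma}}=c_\sigma\int_0^1U_{1-\sigma}(rz)g\;2\sigma r^{2\sigma-1}\,dr.
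$$
Both right-hand sides tend to $c_\sigma g$, by \eqref{dirichlet} with $1-\sigma$ in place of $\sigma$.

\smallskip
\emph{Formula \eqref{abel}.} Let $h_\eps(t)=e^{-\eps t}t^{\sigma-1}/\Gamma(\sigma)$, which belongs to $\Tc$. The expression under the limit in \eqref{abel} is $\pi_\al(e_\eps k^{\sigma,z})g+\pi_\al(h_\eps)g$. By Lemma \ref{algebra}(iii) and \eqref{key2}, the first term tends to $u(z)-f$ uniformly on compact subsets of $S_{\pi/4}$. It remains to decide when $\pi_\al(h_\eps)g\to f$. Replace $p$ by $p/(p+\eps)$ in \eqref{euler} and put $\lambda=r/(1-r)$. This gives
$$
p^\sigma\Lc h_\eps(p)=\Big(\frac{p}{p+\eps}\Big)^\sigma=1-\int_0^1\frac{\eps r}{p+\eps r}\,d\mu(r),
$$
where $d\mu(r)=\frac{\sin\pi\sigma}{\pi}\,r^{\sigma-1}(1-r)^{-\sigma}dr$ is a probability measure. By Theorem \ref{transfer}(ii) with $\psi=-\int_0^1\eps r\,e_{\eps r}\,d\mu(r)\in\Tc$,
$$
\pi_\al(h_\eps)g=f-\int_0^1\eps rR(\eps r)f\,d\mu(r)=-\int_0^1AR(\eps r)f\,d\mu(r).
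$$
The last expression lies in $\overline{\ran A}$, so convergence to $f$ forces $f\in\overline{\ran A}$. Conversely, the uniformly bounded operators $\lambda R(\lambda)$ tend strongly to $0$ on $\overline{\ran A}$ as $\lambda\to0^+$, because $\lambda R(\lambda)Ax=\lambda(\lambda R(\lambda)x-x)$. So the middle expression tends to $f$ whenever $f\in\overline{\ran A}$.

\smallskip
\emph{The closed sector.} Let $\al<\sigma$, so that $n=1$. Let $z$ range over a bounded subset of $\overline{S_{\pi/4}}$ and write $k=k^{\sigma,z}$. Since $|e^{-x}-1|\le\min(2,|x|)$ for $\Re x\ge0$, we have $|k(t)|\le Ct^{\sigma-1}$ and $|k'(t)|\le Ct^{\sigma-3}$. Hence
$$
W^\al k(t)=-\frac1{\Gamma(1-\al)}\int_0^\infty r^{-\al}k'(t+r)\,dr
$$
is continuous in $z$ and is $O(t^{\sigma-2-\al})$. Splitting the integral at $r=t^2$ and integrating by parts on $(t^2,\infty)$, we see that it is also $O(t^{\sigma-1-2\al})$. The integrand in \eqref{key} is therefore dominated by the integrable function $C\min(t^{\sigma-2},t^{\sigma-1-\al})\|g\|$, and dominated convergence finishes the proof.
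\end{proof}

\section{Appendix: The boundary of the sector}

Here we justify Remark \ref{rem:changes}(ii). Nothing in this appendix is used in the proof of Theorem \ref{main}.

\begin{proposition}
Let $\al\ge\sigma$, $f\in\Dc(A)$ and $g=(-A)^\sigma f\ne0$. If $z\ne0$ and $|\arg z|=\pi/4$, then the integrand in \eqref{key} is not integrable near $t=0$.
\end{proposition}

\begin{proof}
Put $b=1-\sigma$ and $a=b+\al$. Expand $k^{\sigma,z}$ in powers of $1/t$ and apply $W^\al t^{-c}=\Gamma(c+\al)\Gamma(c)^{-1}t^{-c-\al}$ term by term. We get
$$
t^\al W^\al k^{\sigma,z}(t)=\frac{\Gamma(a)}{\Gamma(b)\Gamma(\sigma)}\,t^{\sigma-1}\Big(M\Big(a,b,-\frac{z^2}{4t}\Big)-1\Big),
$$
where $M$ is Kummer's function. For $a>b>0$ and real $y\to\pm\infty$, one has $|M(a,b,iy)|\sim\Gamma(b)\Gamma(a)^{-1}|y|^{a-b}$; see \cite[13.5.1]{AS}.

Next, comparison of Laplace transforms shows that
$$
T_\al(t)x=\frac{t^\al}{\Gamma(\al+1)}\,x+\int_0^tT_\al(r)Ax\,dr,\qquad x\in\Dc(A).
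$$
By density, $\Gamma(\al+1)t^{-\al}T_\al(t)g\to g$ as $t\to0^+$. The norm of the integrand is thus asymptotic to a positive multiple of $t^{\sigma-1-\al}$.
\end{proof}

The following example shows that no other reading of the integral can extend $u$ continuously to the closed sector in general.

\begin{example}
Let $N$ be a $4\times4$ matrix with $N^3\ne0=N^4$, and let $J=iI+N$. On $X=\ell^2(\N;\C^4)$ take $A=\bigoplus_{m\ge1}m^2J$ with its maximal domain. The function
$$
V(t)=\frac12\int_0^t(t-r)^2e^{rJ}\,dr=J^{-3}\big(e^{tJ}-I-tJ-\tfrac12t^2J^2\big)
$$
satisfies $\|V(t)\|\le Ct^3$ for all $t>0$. So $A$ generates the tempered $3$-times integrated semigroup $T_3(t)=\bigoplus_m m^{-6}V(m^2t)$.

Let $\sigma=1/2$. By \eqref{conjugate} and \eqref{dirichlet}, the $m$-th block of $U_{1/2}(z)$ is $e^{-zmQ}$, where $Q=(-J)^{1/2}=e^{-i\pi/4}I+N_1$ and $N_1^3\ne0=N_1^4$. At $z_0=e^{-i\pi/4}$ this matrix equals $e^{im}e^{-z_0mN_1}$, whose norm grows like $m^3$. The graph norm of $A$ on the same block grows only like $m^2$. Hence the norm of $U_{1/2}(z):\Dc(A)\to X$ tends to infinity as $z\to z_0$. By the uniform boundedness principle, $u$ is unbounded near $z_0$ for some $f\in\Dc(A)$.
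\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.

\bibitem{AEW} W. Arendt, A. F. M. ter Elst and M. Warma, Fractional powers of sectorial operators via the Dirichlet-to-Neumann operator, arXiv:1608.05707.

\bibitem{Bal} A. V. Balakrishnan, Fractional powers of closed operators and the semigroups generated by them, \emph{Pacific J. Math.} \textbf{10} (1960), 419--437.

\bibitem{BS} A. Biswas and P. R. Stinga, Sharp extension problem characterizations for higher fractional power operators in Banach spaces, arXiv:2309.12512.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} \textbf{32} (2007), 1245--1260.

\bibitem{Cho} W. Chojnacki, On the equivalence of a theorem of Kisy\'nski and the Hille--Yosida generation theorem, \emph{Proc. Amer. Math. Soc.} \textbf{126} (1998), 491--497.

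\bibitem{GMS} J. E. Gal\'e, P. J. Miana and P. R. Stinga, Extension problem and fractional operators: semigroups and wave equations, \emph{J. Evol. Equ.} \textbf{13} (2013), 343--368. Statements are quoted from arXiv:1207.7203.

\bibitem{Haase} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

\bibitem{MS1} J. Meichsner and C. Seifert, Fractional powers of non-negative operators in Banach spaces via the Dirichlet-to-Neumann operator, arXiv:1704.01876.

\bibitem{MS2} J. Meichsner and C. Seifert, On the harmonic extension approach to fractional powers in Banach spaces, arXiv:1905.06779.

\bibitem{Miana} P. J. Miana, $\alpha$-times integrated semigroups and fractional derivation, \emph{Forum Math.} \textbf{14} (2002), 23--46.

\bibitem{ST} P. R. Stinga and J. L. Torrea, Extension problem and Harnack's inequality for some fractional operators, \emph{Comm. Partial Differential Equations} \textbf{35} (2010), 2092--2122.

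\end{thebibliography}

\end{document}
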